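\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}

\title{Seasonal Savannas with Fuel-Limited Fires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time behavior of a seasonal tree-grass model with random fires that cannot ignite without grass. The invasion rate of grass is then zero for all parameter values, so the usual criteria of stochastic persistence give no answer. We show that its role is taken by the Laplace exponent of an explicit L\'evy process. This yields necessary and sufficient conditions, critical cases included, for stationary coexistence, for null recurrent coexistence, and for extinction of either species. The stationary distribution is unique, and we find the exact polynomial rate at which it is approached. When ignition is proportional to grass biomass, a stationary savanna exists for no parameter values in a constant environment, contrary to earlier claims. With two seasons it exists for an open set of parameters.
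\end{abstract}

\maketitle

\section{Introduction}

Why trees and grasses share the savanna is an old question of ecology \cite{scholes}. One of the standard answers is a feedback: grass is the fuel of fires, fires open the canopy, and an open canopy lets grass grow \cite{beckage}. Fires are sudden and unpredictable, so it is natural to describe them as jumps of a piecewise deterministic Markov process (PDMP) \cite{davis,dodorico}. Klimasara and Tyran-Kami\'nska introduced such a model for tree and grass biomasses in \cite{KT18} and added wet and dry seasons in \cite{KT22}. In the latter paper they proved a general theorem on convergence of time averages, and they left open the uniqueness of stationary distributions and the problem of extinction.

Such questions are usually settled by invasion rates, that is, by the mean growth rates of rare species \cite{benaim,FS,HN}. This approach has recently been carried out for periodic disturbances \cite{schreiber}, and for two competitors subject to catastrophes whose occurrence does not depend on the populations \cite{FMS}. It breaks down for the feedback described above. If fire needs fuel, then a closed forest never burns, and in the model of \cite{KT18,KT22} the invasion rate of grass is exactly zero. In the critical cases treated in \cite{NS} a zero rate leads to extinction in time average. We will see that here it is compatible with every possible outcome.

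In Section~\ref{s:model} we describe the model. Fires occur at a rate of order $g^\kappa$ when the grass biomass $g$ is small. Section~\ref{s:main} contains the results. They are expressed through the invasion rate $\Lambda$ of trees and an explicit convex function $\psi$. A stationary savanna exists if and only if $\Lambda>0$ and $\psi(\kappa)<0$, and both species survive almost surely if and only if $\Lambda\ge0$ and $\psi'(0)\le0$ (Theorem~\ref{th:main}). Between these two conditions lies an open region of parameters in which the savanna always returns but occupies a vanishing fraction of time. The positive zero of $\psi$ determines the speed of convergence in the stationary regime and the number of fires in the intermittent one (Theorem~\ref{th:rate}). For linear ignition we conclude that seasons are necessary for stationary coexistence and that they can produce it (Corollary~\ref{cor}). This also corrects two statements of \cite{KT18,KT22} (Remark~\ref{r:earlier}).

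The proofs rest on a change of variable which shows that rare grass behaves as the exponential of a L\'evy process, run with the clock of Lamperti \cite{lamperti}. The closest mathematical predecessor is the work of Bertoin and Kortchemski \cite{BK} on Markov chains on the positive integers with rare large jumps. There a Laplace exponent separates transient, recurrent and positive recurrent regimes, and hitting times converge to an exponential functional. We have to reduce a planar periodic process to such a one-dimensional picture, uniformly up to the boundary. This is done in Section~\ref{s:ends} with perturbed test functions \cite{kushner}. Section~\ref{s:reg} constructs regeneration times. The two theorems are proved in Sections~\ref{s:proof1} and~\ref{s:proof2}, and Section~\ref{s:disc} discusses the mechanism and the scope of the results.

\section{A savanna model with fuel-limited fires}\label{s:model}

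We measure time in years and denote by $\zeta\in\T=\R/\mathbb Z$ the time of year. The circle $\T$ is divided into finitely many half-open intervals, the \emph{seasons}, one of which starts at $0$. Between fires the normalized biomasses $w$ of trees and $g$ of grass satisfy
\begin{equation}\label{e:flow}
\dot w=r_w(\zeta)\,w(1-w),\qquad \dot g=r_g(\zeta)\,g(1-w-g),\qquad \dot\zeta=1 .
\end{equation}
A fire of \emph{severity} $\theta=(a,b)$ replaces $(w,g)$ by $(e^{-a}w,e^{-b}g)$. Fires with severity in $d\theta$ occur at the rate
\begin{equation}\label{e:rate}
g^\kappa\,\ell(\zeta,w,g,\theta)\,\nu_\zeta(d\theta),\qquad 0<\kappa\le1 .
\end{equation}
This is the model of \cite[Section 2]{KT22}, with lost fractions $1-e^{-a}$ and $1-e^{-b}$, in the case when ignition vanishes together with the fuel. We assume the following.
\begin{enumerate}[(i)]
\item The rates $r_w,r_g>0$ and the probability measures $\nu_\zeta$ are constant in each season. The $\nu_\zeta$ are carried by a compact set $\Theta\subset(0,\infty)^2$.
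\item For each season $\mathcal S$, the function $\ell$ extends continuously to $\overline{\mathcal S}\times[0,1]^2\times\Theta$, and the extension is positive when $g>0$.
\item There are $C>0$ and $\beta\in(0,1]$ such that
\[
|\ell(\zeta,w,g,\theta)-\ell(\zeta,w',g',\theta)|\le C\big(|w-w'|+|g^\beta-g'^\beta|\big).
\]
\end{enumerate}
Since $\ell$ may vanish at $g=0$, an ignition rate $\lambda_0(\zeta)g^p$ is covered for every $p>0$ by taking $\kappa=\min(p,1)$.

The process $\Phi(t)=(\zeta(t),w(t),g(t))$ is a PDMP on $X=\T\times E$, where $E=(0,1]^2$. Its extended generator is
\[
\EL V=DV+g^\kappa\int_\Theta\big[V(\zeta,e^{-a}w,e^{-b}g)-V(\zeta,w,g)\big]\,\ell(\zeta,w,g,\theta)\,\nu_\zeta(d\theta),
\]
where $D$ is the derivative along \eqref{e:flow}. A \emph{new year} is a time at which $\zeta=0$. The values $\xi_n$ of $(w,g)$ at new years form the \emph{yearly chain}, with transition kernel $P$ on $E$. A \emph{stationary distribution} is a probability measure $\pi_0$ on $E$ with $\pi_0P=\pi_0$. It corresponds to an invariant probability measure $\pi$ of $\Phi$ on $X$. We write $N(t)$ for the number of fires up to time $t$, and we call
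\[
A(t)=\int_0^tg(s)^\kappa\,ds
\]
the \emph{fuel time}.

The following observation guides the paper. Suppose that there is one season and that the ignition rate is $\lambda_0g$. Put $\rho=r_g/r_w$ and $Z=\ln g-\rho\ln w$. Then $\dot Z=-r_gg$ between fires, and $Z$ jumps by $\rho a-b$ at the rate $\lambda_0g\,\nu(d\theta)$. In fuel time $Z$ is therefore exactly a L\'evy process, and nothing confines it. With seasons a similar variable exists, but it behaves differently near $-\infty$ and near $+\infty$.

\section{Thresholds for coexistence}\label{s:main}

Let $\bar r_w$ and $\bar r_g$ be the annual means of the growth rates. Setting $w=0$ gives the \emph{grassland process} on $\T\times(0,1]$, with generator $\EL_0$. It has a unique invariant probability measure $\mu$ (Lemma~\ref{l:poisson}). The invasion rate of trees is
\begin{equation}\label{d:Lambda}
\Lambda=\bar r_w-\int g^\kappa\int_\Theta a\,\ell(\zeta,0,g,\theta)\,\nu_\zeta(d\theta)\,\mu(d\zeta,dg).
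\end{equation}

Let $\varphi_s(\zeta,w)$ be the tree biomass after a time $s$ without fire, and define
\begin{equation}\label{d:H}
H(\zeta,w)=\int_0^\infty r_g(\zeta+s)\big(1-\varphi_s(\zeta,w)\big)\,ds .
\end{equation}
If $r_g/r_w=\rho$ in all seasons, then $H=-\rho\ln w$. A fire in a closed forest multiplies a small grass biomass by $e^{-b}$ at once, and then by $e^{H(\zeta,e^{-a})}$ while the canopy recovers. We record the net effect in the finite measure
\[
Q(B)=\int_0^1\!\!\int_\Theta\one_B\big(H(\zeta,e^{-a})-b\big)\,\ell(\zeta,1,0,\theta)\,\nu_\zeta(d\theta)\,d\zeta ,\qquad B\subset\R,
\]
and we set
\begin{equation}\label{d:psi}
\psi(s)=s\,\bar r_g\one_{\{\kappa=1\}}+\int(e^{-sy}-1)\,Q(dy),\qquad m=-\psi'(0).
\end{equation}
Our last assumption excludes only the case $\psi\equiv0$.
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item If $\kappa<1$, then $Q(\R\setminus\{0\})>0$.
\end{enumerate}
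If $m\ge0$, then $Q((0,\infty))>0$ and $\psi$ is strictly convex. Note also that $\psi(\kappa)<0$ implies $m>0$. We use the norm $\|\cdot\|=\sup_B|\cdot(B)|$ for signed measures. In both theorems the process starts at a new year from an arbitrary $\xi\in E$.

\begin{theorem}\label{th:main}
Assume {\rm(i)--(iv)}. A stationary distribution exists if and only if $\Lambda>0$ and $\psi(\kappa)<0$. More precisely, exactly one of the following cases occurs.
\begin{enumerate}[\rm(a)]
\item \emph{Stationary savanna:} $\Lambda>0$ and $\psi(\kappa)<0$. The stationary distribution is unique, $\|P^n(\xi,\cdot)-\pi_0\|\to0$, and $t^{-1}\int_0^tf(\Phi(s))\,ds\to\int f\,d\pi$ almost surely for every bounded measurable $f$.
\item \emph{Intermittent savanna:} $\Lambda\ge0$ and $m\ge0$, with $\Lambda=0$ or $\psi(\kappa)\ge0$. The yearly chain is null Harris recurrent. Almost surely neither biomass tends to zero, but the fraction of time spent in each compact subset of $X$ tends to zero.
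\item \emph{Exclusion:} $\Lambda<0$ or $m<0$. Almost surely exactly one of the events $\{g(t)\to0\}$ and $\{w(t)\to0\}$ occurs. The first has positive probability if and only if $m<0$, and on it $\ln g(t)/\ln t\to-1/\kappa$. The second has positive probability if and only if $\Lambda<0$, and on it $\ln w(t)/t\to\Lambda$.
\end{enumerate}
\end{theorem}

For $\kappa<1$ the condition $m>0$ says that the geometric mean of the factor $e^y$ gained by grass in one fire exceeds $1$. The condition $\psi(\kappa)<0$ requires the same of its power mean of order $-\kappa$. For $\kappa=1$ the latter condition reads $\int(1-e^{-y})Q(dy)>\bar r_g$. If ignition is $o(g)$, then $Q=0$ and $m=-\bar r_g$, so no stationary savanna exists whatever the seasons are.

When $m>0$ we define
\[
s_*=\sup\{s>0:\psi(s)<0\},\qquad \alpha=s_*/\kappa .
\]
Thus $\psi(\kappa)<0$ means that $\alpha>1$. For $\kappa=1$ the exponent $\alpha$ is always finite.

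\begin{theorem}\label{th:rate}
Assume {\rm(i)--(iv)}, $\Lambda>0$, $m>0$ and $\alpha<\infty$. If $\kappa<1$, assume also that $Q$ is not carried by a lattice $d\mathbb Z$. Then there is a constant $c\in(0,\infty)$, independent of $\xi$, such that:
\begin{enumerate}[\rm(a)]
\item if $\alpha>1$, then $\|P^n(\xi,\cdot)-\pi_0\|\sim c\,n^{1-\alpha}$;
\item if $\alpha=1$, then $N(t)\ln t/t\to c$ in probability;
\item if $\alpha<1$, then $N(t)/t^\alpha$ converges in distribution to the Mittag-Leffler variable $c\,S^{-\alpha}$, where $\EE e^{-sS}=e^{-s^\alpha}$ for $s\ge0$.
\end{enumerate}
\end{theorem}

We now apply Theorem~\ref{th:main} to linear ignition, the principal example of \cite{KT18,KT22}.

\begin{corollary}\label{cor}
Let $\kappa=1$ and let $\ell=\lambda_0(\zeta)>0$ be constant in each season.
\begin{enumerate}[\rm(a)]
\item With one season there is no stationary distribution, for any parameter values. Trees die out almost surely if $m>0$, grass dies out almost surely if $m<0$, and the chain is null recurrent if $m=0$.
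\item With two seasons and one fixed severity in each of them, a stationary distribution exists for a nonempty open set of parameters.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $\bar a,\bar b$ be the means of $a,b$ under $\nu$. Then $m=\lambda_0(\rho\bar a-\bar b)-r_g$. The identity $\mu(\EL_0\ln g)=0$ gives $\mu(g)=r_g/(r_g+\lambda_0\bar b)$, and hence
\[
\Lambda=-\frac{r_w\,m}{r_g+\lambda_0\bar b}.
\]
So $\Lambda$ and $m$ have opposite signs or vanish together.

(b) Denote the length and the parameters of season $i\in\{0,1\}$ by $t_i,r_w^i,r_g^i,\lambda_i,a_i,b_i$. Let $N_i$ be the number of fires in season $i$ for the stationary grassland process. Then $\Lambda=\bar r_w-a_0\EE N_0-a_1\EE N_1$ and $\EE N_1\le\lambda_1t_1$. If $g_0$ and $g_1$ are the biomasses at the beginning and at the end of season $0$, then $b_0N_0\le r_g^0t_0+\ln(g_0/g_1)$. In this season $\EL_0(1/g)\le\lambda_0(e^{b_0}-1)$, so $\EE(g_0/g_1)\le1+\lambda_0t_0(e^{b_0}-1)$. Jensen's inequality yields
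\begin{equation}\label{e:Lbound}
\Lambda\ge\bar r_w-\frac{a_0}{b_0}\Big[r_g^0t_0+\ln\big(1+\lambda_0t_0(e^{b_0}-1)\big)\Big]-a_1\lambda_1t_1 .
\end{equation}
This bound and $\psi(1)$ are continuous in the parameters, so one example suffices. Take $t_0=t_1=\frac12$, $a_i=b_i=\ln2$, and
\[
(r_w^0,r_g^0,\lambda_0)=(1,2,2\lambda-1),\qquad (r_w^1,r_g^1,\lambda_1)=(11,22,1),\qquad 1\le\lambda\le100 .
\]
By \eqref{e:Lbound} we have $\Lambda\ge5-\ln\big(\sqrt2(\lambda+\frac12)\big)>0$. Moreover, $\psi(s)=12s-\lambda(1-2^{-s})$. Thus grass dies out for $\lambda<12/\ln2$, the savanna is intermittent for $12/\ln2\le\lambda\le24$, and it is stationary for $24<\lambda\le100$.
\end{proof}

\begin{remark}\label{r:earlier}
We refer to the arXiv versions of \cite{KT18,KT22}. Theorem 1 of \cite{KT18} asserts the existence of a stationary density for all parameters of the one-season model. Corollary~\ref{cor}(a) contradicts this. For the parameters simulated in that paper, trees die out with $\Lambda\approx-0.17$. The set $\{\|(w,g)\|\ge\delta\}$ used there to obtain tightness is not compact in $E$.

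Corollary 4.2 of \cite{KT22} also fails for the model without herbivores. For two identical seasons its hypothesis is $r_w>\lambda_0a$, which implies $m<0$ and the extinction of grass. The expression in its Lyapunov condition for grass is negative, but it is not bounded away from zero near $(1,0)$. The general mean ergodic theorem \cite[Theorem 5.1]{KT22} is not affected.
\end{remark}

\section{The process near the forest and near the grassland}\label{s:ends}

The letters $c,C$ denote positive constants that may change from line to line. Identities involving $D$ are understood for almost every time along each orbit. Each test function $V$ below is bounded, together with $\EL V$, by a constant times a power of $1/(wg)$. Since the fire rate and the severities are bounded, Dynkin's formula applies at bounded stopping times. Let $\rho_-$ and $\rho_+$ be the minimum and the maximum of $r_g/r_w$, and put
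\[
\bar\rho=\bar r_g/\bar r_w,\qquad \sigma_0(\zeta)=\int_0^\zeta(\bar\rho\,r_w-r_g)(s)\,ds .
\]
The function $\sigma_0$ is periodic. Our main coordinate is
\[
Z=\ln g+H(\zeta,w).
\]

\begin{lemma}\label{l:Z}
We have $DZ=-r_gg$. A fire changes $Z$ by
\[
\Delta(\zeta,w,\theta)=H(\zeta,e^{-a}w)-H(\zeta,w)-b,
\]
and $|\Delta|\le K$ for some constant $K$. Moreover,
\begin{gather}
\rho_-|\ln w|\le H\le\rho_+|\ln w|,\qquad g\le e^Z,\qquad w\le e^{-Z/\rho_+},\label{e:Z1}\\
|\Delta(\zeta,w,\theta)-\Delta(\zeta,1,\theta)|\le C(1-w),\qquad |H+\bar\rho\ln w|\le C,\label{e:Z2}\\
0\le t-\int_0^tg^\kappa e^{-\kappa Z}ds\le C\int_0^t(1-w)\,ds\le C\big(|\ln w(0)|+N(t)\big).\label{e:clock}
\end{gather}
Without fires $Z\to-\infty$, uniformly on compact sets of initial states. Almost surely $A(\infty)=\infty$.
\end{lemma}

\begin{proof}
By \eqref{d:H}, $DH=-r_g(1-w)$, which gives $DZ=-r_gg$. The function $\varphi_s$ increases with $w$, and $\int_0^\infty r_w(1-\varphi_s)\,ds=-\ln w$. Hence for $w'\le w$
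\[
\rho_-\ln(w/w')\le H(\zeta,w')-H(\zeta,w)\le\rho_+\ln(w/w').
\]
This proves that $\Delta$ is bounded, as well as \eqref{e:Z1} and the first part of \eqref{e:Z2}. Next,
\[
H+\bar\rho\ln w=-\int_0^\infty\sigma_0'(\zeta+s)(1-\varphi_s)\,ds
\]
is bounded by integration by parts, because $\varphi_s$ is monotone in $s$. We have $g^\kappa e^{-\kappa Z}=e^{-\kappa H}$ and $1-e^{-\kappa H}\le1-w^{\kappa\rho_+}\le C(1-w)$. Integrating the equation for $\ln w$ now gives \eqref{e:clock}. Finally,
\begin{equation}\label{e:affine}
De^{-Z}=r_ge^{-H}.
\end{equation}
Without fires $H\to0$, so $e^{-Z}$ grows linearly and $g$ is of order $1/t$. If $A(\infty)$ were finite, there would be finitely many fires, and then $\int_0^\infty g^\kappa dt=\infty$, a contradiction.
\end{proof}

Let $J$ be the L\'evy process started at $0$ with generator
\[
\A f(z)=-\bar r_g\one_{\{\kappa=1\}}f'(z)+\int\big[f(z+y)-f(z)\big]\,Q(dy).
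\]
Then $\EE e^{-sJ_u}=e^{u\psi(s)}$ and $\EE J_1=m$. The next lemma says that near $-\infty$ the variable $Z$, run in fuel time, behaves as $J$. We write $|f|_z=\sup_{|y-z|\le2K}(|f'(y)|+|f''(y)|)$.

\begin{lemma}\label{l:forest}
There are $\delta\in(0,\kappa]$ and $C>0$ with the following property. For each $f\in C^2(\R)$ vanishing on $[0,\infty)$ there is a function $\hat f$ on $X$ such that
\begin{equation}\label{e:forest}
|\hat f-f(Z)|\le Ce^{\delta Z}|f|_Z,\qquad|\EL\hat f-g^\kappa\A f(Z)|\le Cg^\kappa e^{\delta Z}|f|_Z .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=\min(\beta,\kappa,1-\kappa)$ if $\kappa<1$, and $\delta=\beta$ if $\kappa=1$. Define
\[
\mathcal B_{\zeta,w}f(z)=-r_g(\zeta)\one_{\{\kappa=1\}}f'(z)+\int_\Theta\big[f(z+\Delta(\zeta,w,\theta))-f(z)\big]\ell(\zeta,w,0,\theta)\,\nu_\zeta(d\theta).
\]
Lemma~\ref{l:Z} and (iii) give
\begin{equation}\label{e:B}
\EL f(Z)=g^\kappa\big[\mathcal B_{\zeta,w}f(Z)+O(e^{\delta Z}|f|_Z)\big].
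\end{equation}
Since $\int_0^1\mathcal B_{\zeta,1}\,d\zeta=\A$, the function $u_0(\zeta,z)=\int_0^\zeta(\mathcal B_{s,1}f-\A f)(z)\,ds$ is periodic in $\zeta$. Put $\omega=e^{-\kappa H}$ and
\begin{align*}
k(\zeta,w,z)&=\omega\big[\mathcal B_{\zeta,w}f(z)-\mathcal B_{\zeta,1}f(z)-\kappa r_g(1-w)u_0(\zeta,z)\big],\\
u(\zeta,w,z)&=-\omega\,u_0(\zeta,z)+\int_0^\infty k\big(\zeta+s,\varphi_s(\zeta,w),z\big)\,ds .
\end{align*}
By \eqref{e:Z1}, \eqref{e:Z2} and (iii),
\[
|k|+|\partial_zk|\le Cw^{\kappa\rho_-}(1-w)\sup_{|y-z|\le K}\big(|f'(y)|+|f''(y)|\big).
\]
The substitution $v=\varphi_s$ shows that $\int_0^\infty\varphi_s^{\kappa\rho_-}(1-\varphi_s)\,ds\le C\int_0^1v^{\kappa\rho_--1}dv$. So $|u|+|\partial_zu|$ is at most a constant times the same supremum, uniformly in $w\in(0,1]$.

We have $D\omega=\kappa r_g(1-w)\omega$. Hence, with $z$ held fixed, the derivative of $u$ along the flow is $-\omega(\mathcal B_{\zeta,w}f-\A f)(z)$. Set $\hat f=f(Z)+e^{\kappa Z}u(\zeta,w,Z)$. As $e^{\kappa Z}\omega=g^\kappa$ and $|DZ|\le Cg^\kappa$, we obtain
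\[
\EL\big(e^{\kappa Z}u\big)=-g^\kappa(\mathcal B_{\zeta,w}f-\A f)(Z)+O\big(g^\kappa e^{\kappa Z}|f|_Z\big).
\]
Adding \eqref{e:B} proves the lemma, because $|f|_Z=0$ for $Z\ge2K$.
\end{proof}

When we specify $f$ by a formula, we mean that it is modified smoothly on $(-1,\infty)$ so as to vanish on $[0,\infty)$. The exponent $\delta$ may be decreased at will.

We will twice use the following standard fact. Consider a fixed sequence of fires within one year, at times interior to the seasons and with severities in the supports of the $\nu_\zeta$.
\begin{itemize}
\item[(M)] Suppose that, for an initial state $\xi_*$, the derivative of the final state with respect to the fire times is onto. Then there are a ball $B$ and $c>0$ such that the law after one year dominates $c$ times the Lebesgue measure on $B$, for all initial states near $\xi_*$.
\end{itemize}
Indeed, by (ii) the density of the fire times and severities is locally bounded below, and one applies the inverse function theorem with parameters, as in \cite[Lemma 6.3]{BLMZ}.

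We turn to the grassland. A function $h(\zeta,g)$ is called \emph{admissible} if it is bounded, continuous within each season, and Lipschitz in $\ln g$ uniformly in $\zeta$. We write $\langle h\rangle=\mu(g^\kappa h)/\mu(g^\kappa)$.

\begin{lemma}\label{l:poisson}
The grassland process has a unique invariant probability measure $\mu$, and $\mu(g^{-\kappa})<\infty$. For each admissible $h$ there is a bounded function $\chi_h(\zeta,g)$, Lipschitz in $(\zeta,\ln g)$, such that
\[
\EL_0\chi_h=g^\kappa(\langle h\rangle-h),\qquad\EL\chi_h=g^\kappa(\langle h\rangle-h)+O(w).
\]
\end{lemma}

\begin{proof}
Direct computation gives $\EL_0g^{-\kappa}\le-cg^{-\kappa}+C$ and, for some $g_*>0$,
\begin{equation}\label{e:smallg}
\EL_0g^{-\kappa}\le-cg^{-\kappa},\qquad\EL_0g^\kappa\ge cg^\kappa\qquad\text{for }g\le g_* .
\end{equation}
A long period without fire brings any interval $[\varepsilon,1]$ close to $1$. For a year with a single fire, the final biomass has a nonzero derivative with respect to the fire time. By (M), all intervals $[\varepsilon,1]$ are small sets. So the yearly grassland chain is $g^{-\kappa}$-uniformly ergodic \cite[Chapter 16]{MT}. This gives $\mu=\int_0^1\delta_\zeta\otimes\mu_\zeta\,d\zeta$ and its uniqueness.

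Let $P_0^s$ be the grassland semigroup. Put $F=g^\kappa(h-\langle h\rangle)$ and $\bar F(\zeta)=\int F(\zeta,g)\,\mu_\zeta(dg)$. Then $\bar F$ has mean zero and $|P_0^sF(\zeta,g)-\bar F(\zeta+s)|\le Cg^{-\kappa}e^{-cs}$. Define
\[
\chi(\zeta,g)=\int_0^\infty\big[P_0^sF(\zeta,g)-\bar F(\zeta+s)\big]\,ds-\int_0^\zeta\bar F(s)\,ds .
\]
Then $|\chi|\le Cg^{-\kappa}$, and $\chi(\zeta(t),g(t))+\int_0^tF\,ds$ is a martingale. Start below $g_*$ and stop at the first time $\sigma$ at which $g\ge g_*$. By \eqref{e:smallg} we have $\EE[g(t)^{-\kappa};t<\sigma]\to0$ and $\EE\int_0^\sigma g^\kappa ds\le C$. Optional stopping shows that $\chi$ is bounded.

To prove the Lipschitz property, start two copies at the same $\zeta$ from $g'<g$, with $d=\ln(g/g')\le1$. Let them share fires at the maximal possible rate until the time $T$ of the first fire that is not shared. Before $T$, fires do not change $d$, and $\dot d=-r_g(g-g')\le-cgd$. Both the rate of $T$ and the difference of the values of $F$ are at most $Cg^\kappa d$. Apply the martingale property at $s\wedge T$. The expected difference of the values of $\chi$ at that time is within $4\sup|\chi|\,\PP(T<\infty)$ of $P_0^s\chi(\zeta,g)-P_0^s\chi(\zeta,g')$, which tends to $0$ as $s\to\infty$. Therefore
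\[
|\chi(\zeta,g)-\chi(\zeta,g')|\le C\,\EE\int_0^Tg^\kappa d\,ds\le C\,d(0)\,\EE\int_0^\infty g(s)^\kappa e^{-c\int_0^sg}\,ds .
\]
By \eqref{e:smallg}, $g^\kappa\le C(\EL_0g^\kappa+C'g)$ for a suitable $C'$. Dynkin's formula for $g(s)^\kappa e^{-c\int_0^sg}$, together with $\int_0^\infty g(s)e^{-c\int_0^sg}ds\le1/c$, now bounds the last expectation by a constant.

Conditioning the martingale identity on the first fire shows that $\chi$ is Lipschitz along the grassland flow and that $\EL_0\chi=-F$. Thus $\chi$ is Lipschitz in $(\zeta,\ln g)$. The presence of trees changes the velocity of $\ln g$ and the jump rates by $O(w)$, which gives the formula for $\EL\chi$.
\end{proof}

\begin{lemma}\label{l:grass}
Let $c_0=\bar\rho/\mu(g^\kappa)$. There are functions $Y,Y_+,Y_-$, each differing from $Z$ by a bounded function, such that $\EL Y=-c_0\Lambda g^\kappa+O(w)$ and
\begin{equation}\label{e:Ypm}
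\EL Y_+\le g^\kappa(-c_0\Lambda+Cw),\qquad\EL Y_-\ge g^\kappa(-c_0\Lambda-Cw)\qquad\text{for }w\le\tfrac12 .
\end{equation}
If $\Lambda\le0$, then $\bar\rho a>b$ for some severity in the support of some $\nu_\zeta$. If $\Lambda=0$, there are $s\in(0,1/\rho_+)$ and a function $U$ with $|U|\le Ce^{-sZ}$ such that $\EL U\ge cg^\kappa e^{-sZ}$ for all large $Z$.
\end{lemma}

\begin{proof}
We have $\EL(\ln g-\bar\rho\ln w+\sigma_0)=g^\kappa h+O(w)$ with the admissible function
\[
h(\zeta,g)=-r_gg^{1-\kappa}+\int_\Theta(\bar\rho a-b)\,\ell(\zeta,0,g,\theta)\,\nu_\zeta(d\theta).
\]
The identity $\mu(\EL_0\ln g)=0$ and \eqref{d:Lambda} give $\mu(g^\kappa h)=-\bar r_g+\bar\rho(\bar r_w-\Lambda)=-\bar\rho\Lambda$. This implies the statement about severities, and it shows that
\[
Y=\ln g-\bar\rho\ln w+\sigma_0+\chi_h
\]
satisfies $\EL Y=-c_0\Lambda g^\kappa+O(w)$. By \eqref{e:Z2}, $Y-Z$ is bounded. For $w\le\frac12$ we have
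\begin{equation}\label{e:Lw}
\EL w\ge cw-Cwg^\kappa .
\end{equation}
So $Y_\pm=Y\mp C_1w$ satisfy \eqref{e:Ypm} for large $C_1$.

Now let $\Lambda=0$. The jump of $Y$ at a fire is $j=\bar\rho a-b+\chi_h(\zeta,e^{-b}g)-\chi_h(\zeta,g)$. The function $\gamma=\int j^2\ell(\zeta,0,g,\theta)\,\nu_\zeta(d\theta)$ is admissible, and we claim that $\langle\gamma\rangle>0$. For the stationary grassland process,
\[
\chi_h(\zeta(t),g(t))-\chi_h(\zeta(0),g(0))-\int_0^tr_gg\,ds+\sum_{\text{fires up to }t}(\bar\rho a-b)
\]
is a martingale with variance $t\mu(g^\kappa\gamma)$. It is strictly negative if $g(0)\ge\varepsilon$, $t$ is large and there is no fire up to $t$. For small $\varepsilon$ this event has positive probability, which proves the claim.

Let $U_0=e^{-sY_+}$ with $0<s<1$. Taylor's formula and \eqref{e:Ypm} give, for $w\le\frac12$,
\[
\EL U_0\ge g^\kappa U_0\big(\tfrac12s^2\gamma-Cs^3-Cw\big).
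\]
By \eqref{e:Lw}, the bounded function $\tilde\chi=\chi_\gamma+C_2w$ satisfies $\EL\tilde\chi\ge g^\kappa(\langle\gamma\rangle-\gamma-Cw)$ if $C_2$ is large. Put $U=U_0(1+\frac12s^2\tilde\chi)$, with $s$ so small that the second factor is positive. In the product rule for $\EL$, the term containing the jumps of both factors is $O(s^3g^\kappa U_0)$. Hence
\[
\EL U\ge g^\kappa U_0\big(\tfrac12s^2\langle\gamma\rangle-Cs^3-Cw\big).
\]
It remains to fix a small $s$ and to use \eqref{e:Z1}.
\end{proof}

\section{Regeneration}\label{s:reg}

The sets $\{|Z|\le R\}$ are not compact, since they contain states with both biomasses small. The first lemma shows that such states do no harm in fuel time.

\begin{lemma}\label{l:access}
For each $R$ there are $c_R,C_R>0$ and a compact set $\K_R\subset E$ with the following property. From any state with $|Z|\le R$, with probability at least $c_R$, the yearly chain reaches $\K_R$ within fuel time $C_R$. For each $R'$, it reaches $\{Z<-R'\}$ with probability bounded below on $\{|Z|\le R\}$. If $\Lambda\le0$, the same is true of $\{Z>R'\}$.
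\end{lemma}

\begin{proof}
Follow the flow until the first new year at which $w\ge\frac12$. Along this path $Z$ decreases, so $g\le e^Rw^{\rho_-}$. As $w$ grows exponentially while $w\le\frac12$, the fuel time used is at most $C_R$. Thus the path is followed with probability at least $e^{-CC_R}$, and $Z$ decreases by at most $CC_R$. At its end $\ln g=Z-H$ is bounded below, which defines $\K_R$.

From $\K_R$, a fixed number of years without fire leads to $\{Z<-R'\}$. If $\Lambda\le0$, take a severity with $\bar\rho a>b$ as in Lemma~\ref{l:grass}. By \eqref{e:Z2}, sufficiently many fires of about this severity within one year lead to $\{Z>R'\}$.
\end{proof}

\begin{lemma}\label{l:small}
Let $m\ge0$. There are a relatively open set $O\subset E$, a probability measure $\n$ with compact support in $E$, and $c_*>0$ such that $P(\xi,\cdot)\ge2c_*\n$ for $\xi\in O$. Moreover, for each compact $\K\subset E$ there is $n$ with $\inf_{\xi\in\K}P^n(\xi,O)>0$.
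\end{lemma}

\begin{proof}
Since $Q((0,\infty))>0$, there are $\zeta_0\in(0,1)$ interior to a season and $\theta_0=(a_0,b_0)$ in the support of $\nu_{\zeta_0}$ such that $\Delta(\zeta_0,1,\theta_0)>0$. Let $\Gamma$ be the map describing $n_0$ years with a single fire, of severity $\theta_0$, at time $\zeta_0$. On $1/w$ it acts as an affine map with slope $e^{a_0-n_0\bar r_w}$. For large $n_0$ this is a contraction, and its fixed point $1/w_*$ tends to $1$ as $n_0\to\infty$. By \eqref{e:affine}, on $e^{-Z}$ it acts as an affine map whose coefficients are positive continuous functions of $w$ alone. The slope is $\exp[-\Delta(\zeta_0,\varphi_{\zeta_0}(0,w),\theta_0)]$. Fix $n_0$ so that this is less than $1$ at $w_*$. Then the iterates of $\Gamma$ converge to a point $\xi_*\in E$, uniformly on compact sets. By (ii) and continuity in the fire times and severities, the second assertion holds for every neighborhood $O$ of $\xi_*$.

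It remains to verify the hypothesis of (M) at $\xi_*$. If $r_w=r_g$ in all seasons and $a=b$ for all possible severities, then $\Delta\equiv0$, which is not the case. So we can choose a season and a severity possible in it such that $a\ne b$ or $r_w\ne r_g$. Consider two fires of this severity, at close times $t_1<t_2$ in this season.

Use the coordinates $(\ln w,\ln g-\rho\ln w)$, where $\rho=r_g/r_w$ in this season. Fires are then translations, and the vector field is $(r_w(1-w),-r_gg)$. Delaying a fire perturbs the state in the direction
\[
\eta=-\big(r_w(w^--w^+),\ r_g(g^--g^+)\big),
\]
where $\mp$ mark the values before and after the fire. For a tangent vector $\eta$ at $(w,g)$, put $\varsigma=r_ww\eta_2/(r_gg\eta_1)$. The linearized flow is $\dot\eta_1=-r_ww\eta_1$, $\dot\eta_2=-r_gg(\eta_2+\rho\eta_1)$, whence
\[
\dot\varsigma=\big(r_w-r_g(1-w)\big)\varsigma-r_gw .
\]
Just after $t_1$, the direction produced by the first fire has $\varsigma=(e^b-1)/(e^a-1)$. Just before $t_2$, the direction produced by the second has $\varsigma=(1-e^{-b})/(1-e^{-a})$. If $a\ne b$, these numbers differ. If $a=b$, both equal $1$, and at $\varsigma=1$ we have $\dot\varsigma=r_w-r_g\ne0$. In either case the first direction, transported to time $t_2$, is independent of the second when $t_2-t_1$ is small.
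\end{proof}

For $m\ge0$ we use the splitting construction \cite{nummelin}. If $\xi_{n-1}\in O$, we declare the next new year a \emph{regeneration time} with conditional probability
\[
c_*\,\frac{d\n}{dP(\xi_{n-1},\cdot)}(\xi_n)\le\tfrac12 .
\]
The process remains Markov in the enlarged filtration, and at regeneration times the state has law $\n$. The lengths of the cycles between regenerations are independent and identically distributed. The pieces of the path in these cycles form a stationary one-dependent sequence. The cycle length is aperiodic: a suitable compact set is charged by both $\n$ and $\n P$, so by Lemma~\ref{l:small} regeneration is possible in two consecutive years.

Let $\tau$ be the time until the first regeneration. For a process started during a year, only complete years are used. If $T$ is a stopping time and $\vartheta$ is the shift, then $\tau\le T+\tau\circ\vartheta_T$ on $\{T<\tau\}$, with equality when $T$ is a new year. Define
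\[
Gf(x)=\EE_x\int_0^\tau g^\kappa f(\Phi(t))\,dt .
\]
By Lemmas~\ref{l:access} and~\ref{l:small}, from $\{|Z|\le R\}$ regeneration occurs within a bounded fuel time with probability bounded below. Repeated trials give
\begin{equation}\label{e:G0}
\sup_XG\one_{\{|Z|\le R\}}<\infty\qquad\text{for every }R .
\end{equation}
In the same way, the expected number of visits of the yearly chain to a compact set before $\tau$ is bounded.

Put $e_s=e^{-sZ}\one_{\{Z\le2K\}}$, and let $V_s=\hat f$ for $f(z)=e^{-sz}$. Lemma~\ref{l:forest} gives
\begin{equation}\label{e:Vs}
|V_s-e_s|\le Ce_{s-\delta},\qquad|\EL V_s-\psi(s)g^\kappa e_s|\le Cg^\kappa e_{s-\delta}.
\end{equation}

\begin{lemma}\label{l:green}
Let $\Lambda>0$ and $m>0$. There is $q>0$ such that the functions $W_s=e^{-sZ}+e^{qZ}$ satisfy, for $0<s<s_*$,
\begin{equation}\label{e:G1}
Ge_s\le C(1+e_s),\qquad G\big(e^{qZ}\one_{\{Z\ge0\}}\big)\le C(1+e^{qZ}),\qquad GW_s\le CW_s .
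\end{equation}
Moreover, $A(\tau)$ and $N(\tau)$ have all moments, bounded on compact sets of initial states.
\end{lemma}

\begin{proof}
Since $\psi(s)<0$, \eqref{e:Vs} implies $\EL V_s\le g^\kappa(-ce_s+C\one_{\{|Z|\le R\}})$ for some $R$, and $V_s\ge-C$. Dynkin's formula and \eqref{e:G0} give the first bound.

For the second, take $y_0$ so large that $Y_+\ge y_0$ implies $w\le\frac12$. Let $F$ be smooth and nondecreasing, with $F(y)=0$ for $y\le y_0$ and $F(y)=e^{qy}$ for $y\ge y_0+1$. For small $q$, Taylor's formula and \eqref{e:Ypm} give
\[
\EL F(Y_+)\le g^\kappa\big(-ce^{qZ}\one_{\{Z\ge0\}}+C\one_{\{|Z|\le R\}}\big),
\]
and we conclude as before. The third bound follows from the first two.

For $f\ge0$ let $M_k(x)=\EE_x(\int_0^\tau g^\kappa f\,dt)^k$. The Markov property gives Kac's inequality
\begin{equation}\label{e:kac}
M_k\le k\,G(fM_{k-1}).
\end{equation}
Taking $f=1\le W_s$ we get $\EE_xA(\tau)^k\le C_kW_s(x)$. The compensator of $N$ is at most $CA$, so $N(\tau)$ has all moments as well.
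\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:proof1}

\emph{Step 1: behavior at the two ends.} Take $R$ large. We first list functions $V$ with $\EL V\le0$.

On $\{Z<-R\}$ we use Lemma~\ref{l:forest} with a small $s\in(0,\delta)$. If $m\ge0$, take $f(z)=-z-e^{sz}$. Then $\A f=-m-\psi(-s)e^{sz}$ with $\psi(-s)>0$, and this dominates the error $O(e^{\delta z})$. If $m<0$, take $f(z)=e^{sz}$, for which $\psi(-s)<0$. In both cases $V=\hat f$.

On $\{Z>R\}$ we use Lemma~\ref{l:grass} and the bound $w\le e^{-Z/\rho_+}$. We take $V=Y_+$ if $\Lambda>0$, $V=Y_+-U$ if $\Lambda=0$, and $V=e^{-sY_-}$ with a small $s>0$ if $\Lambda<0$.

In each case $V(\Phi(t))$, stopped on leaving the given set, is a supermartingale bounded below, so it has a finite limit. For $m\ge0$ and for $\Lambda\ge0$, the corresponding $V$ differs from $|Z|$ by a bounded function. Hence
\begin{equation}\label{e:noescape}
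\PP_x(Z\to-\infty)=0\ \text{ if }m\ge0,\qquad\PP_x(Z\to+\infty)=0\ \text{ if }\Lambda\ge0 .
\end{equation}
For $m<0$ and for $\Lambda<0$, the corresponding $V$ is comparable to $e^{-s|Z|}$. Thus, for any $R'$, a process started sufficiently far out in that end never reaches $\{|Z|\le R'\}$ with probability at least $\frac12$.

\emph{Step 2: exclusion.} Let $m<0$ or $\Lambda<0$. By Step 1 and Lemma~\ref{l:access}, for every $R$ the probability that $|Z|>R$ from some time on is bounded below on $\{|Z|\le R\}$. L\'evy's zero-one law shows that this event is almost sure. As the jumps of $Z$ are bounded, $Z\to-\infty$ or $Z\to+\infty$. By Step 1 and Lemma~\ref{l:access}, the first event has positive probability exactly when $m<0$, and the second exactly when $\Lambda<0$. By \eqref{e:Z1} they imply $g\to0$ and $w\to0$, respectively. These limits exclude each other: if $g\to0$, then $N(t)=o(t)$, and \eqref{e:clock} shows that the time average of $w$ tends to $1$. In particular, there is no stationary distribution.

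To find the rates we use the martingale law of large numbers. For any test function $V$ with bounded jumps it gives, almost surely,
\begin{equation}\label{e:lln}
V(\Phi(t))=\int_0^t\EL V\,ds+o(A(t)),\qquad N(t)=O(A(t)).
\end{equation}
On $\{Z\to-\infty\}$, apply this to $\hat f$ with $f(z)=z$ to get $Z(t)\sim mA(t)$. Then \eqref{e:clock} yields $\ln t\sim\kappa|m|A(t)$, so $Z(t)\sim-\kappa^{-1}\ln t$. The fire rate is therefore eventually below $t^{-3/4}$. Since $t^{-3/2}$ is integrable at infinity, the gaps between consecutive fires tend to infinity. It follows that $w$ stays away from $0$. Thus $H$ is bounded and $\ln g(t)\sim-\kappa^{-1}\ln t$.

On $\{Z\to+\infty\}$ we have $w\to0$. Since $\EL\ln g\ge0$ when both biomasses are small, \eqref{e:lln} gives $\ln g(t)=o(t)$. The admissible function $h_1=-r_gg^{1-\kappa}-\int b\,\ell(\zeta,0,g,\theta)\,\nu_\zeta(d\theta)$ has $\langle h_1\rangle=-\bar r_g/\mu(g^\kappa)$, so
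\[
\EL(\ln g+\chi_{h_1})=r_g-\bar r_g\,g^\kappa/\mu(g^\kappa)+O(w).
\]
Hence $A(t)/t\to\mu(g^\kappa)$. Applying \eqref{e:lln} to $Y$ gives $Y/t\to-\bar\rho\Lambda$, that is, $\ln w(t)/t\to\Lambda$. This proves (c).

\emph{Step 3: recurrence.} Let $m\ge0$ and $\Lambda\ge0$. By \eqref{e:noescape}, $\liminf|Z|<\infty$ almost surely. Lemmas~\ref{l:access} and~\ref{l:small} and the conditional Borel--Cantelli lemma give $\tau<\infty$ almost surely from every state. So the yearly chain is aperiodic and Harris recurrent, and neither biomass tends to $0$. The chain is positive if and only if $\EE_\n\tau<\infty$.

If $\Lambda>0$ and $\psi(\kappa)<0$, then $\kappa<s_*$. By \eqref{e:clock} and Lemma~\ref{l:green},
\[
\EE_x\tau\le GW_\kappa(x)+C\big(|\ln w|+\EE_xN(\tau)\big),
\]
which is bounded on compact sets. The ergodic theorem for aperiodic positive Harris chains \cite[Chapter 13]{MT} and the law of large numbers over the cycles now give (a).

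\emph{Step 4: null recurrence.} In case (b), suppose that a stationary distribution $\pi_0$ exists. Then the hitting time of a compact set of positive measure has finite mean for $\pi_0$-almost every initial state \cite[Chapter 11]{MT}.

Let $\psi(\kappa)\ge0$. Take $f(z)=e^{-\kappa z}$ if $\psi(\kappa)>0$. If $\psi(\kappa)=0$, take $f(z)=e^{-\kappa z}-e^{-(\kappa-\delta/2)z}$ and note that $\psi(\kappa-\delta/2)<0$. By Lemma~\ref{l:forest}, $V=\hat f$ is comparable to $e^{-\kappa Z}$ and satisfies $\EL V\ge0$ on $\{Z<-R\}$, for large $R$. Let $\sigma$ be the exit time from this set. By Lemma~\ref{l:access}, $\pi_0$ charges each set $\{Z<-R'\}$. So there are states $x$ with $V(x)$ arbitrarily large and $\EE_x\sigma<\infty$.

Since $g^\kappa e^{-\kappa Z}\le1$, the expected total variation of $e^{-\kappa Z}$ on $[0,\sigma]$ is at most $C\EE_x\sigma$. Dominated convergence therefore applies in Dynkin's formula and gives $V(x)\le\EE_xV(\Phi(\sigma))$. The right-hand side is bounded by a constant depending only on $R$, which is a contradiction.

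If $\Lambda=0$, the same argument applies on $\{Z>R\}$ to $V=Y_-+U$. Here $\EL V\ge0$, the difference $V-Z$ is bounded, and the expected total variation of $Z$ on $[0,\sigma]$ is at most $C\EE_x\sigma$. The sets $\{Z>R'\}$ are charged by $\pi_0$ because of Lemma~\ref{l:access}.

Thus $\EE_\n\tau=\infty$. By \eqref{e:G0}, the mean time spent in a compact set during one cycle is finite. The law of large numbers completes the proof of (b). \qed

\section{Proof of Theorem~\ref{th:rate}}\label{s:proof2}

We work under the assumptions of Theorem~\ref{th:rate}, so $\psi(s_*)=0$. We may assume that $\delta<s_*$. The main task is to find the tail of $\tau$. Define
\[
T_L=\inf\{t:Z(t)\le-L\},\qquad I=\int_0^\tau g^\kappa e^{-\kappa Z}dt,\qquad I_L=\int_0^{\tau\wedge T_L}g^\kappa e^{-\kappa Z}dt .
\]
The first lemma constructs an almost harmonic function. Compare the treatment of asymptotically homogeneous chains in \cite{DKW}.

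\begin{lemma}\label{l:harm}
Let $v_L(x)=\EE_x[e^{-s_*Z(T_L)};T_L<\tau]$. The limit $v(x)=\lim_{L\to\infty}v_L(x)$ exists, and it is positive at new-year states. There are an integer $p>\alpha$ and $L_0>0$ such that, for $L\ge L_0$ and $Z(x)>-L$,
\begin{equation}\label{e:mom}
v_L(x)\le CW_{s_*}(x),\qquad\EE_xI_L^p\le Ce^{(p\kappa-s_*)L}W_{s_*}(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $V=V_{s_*}$. It is bounded up to time $\tau\wedge T_L$, so
\[
\EE_x[V(\Phi(T_L));T_L<\tau]=V(x)+\EE_x\int_0^{\tau\wedge T_L}\EL V\,dt-\EE_x[V(\Phi(\tau));\tau\le T_L].
\]
We have $|\EL V|\le Cg^\kappa e_{s_*-\delta}$ by \eqref{e:Vs}, and $Ge_{s_*-\delta}\le C(1+e_{s_*-\delta})$ by \eqref{e:G1}. The variable $V(\Phi(\tau))$ is bounded. Hence the right-hand side converges as $L\to\infty$, and it is within $C(1+e_{s_*-\delta}(x))$ of $e_{s_*}(x)$. Since $V/e_{s_*}\to1$ as $Z\to-\infty$, we obtain the existence of $v$, the first bound in \eqref{e:mom}, and $v(x)>0$ for very negative $Z(x)$. From any new-year state such points are reached, with positive probability, after several years with no fire and no regeneration. This proves positivity.

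Let $G_L$ be defined as $G$, with $\tau\wedge T_L$ in place of $\tau$. For $s>s_*$ we have $\psi(s)>0$, so $\EL V_s\ge g^\kappa(ce_s-C\one_{\{|Z|\le R\}})$ for some $R$. Dynkin's formula, \eqref{e:G0} and $Z(T_L)\ge-L-K$ give $G_Le_s\le C+Ce^{(s-s_*)L}v_L$. Together with \eqref{e:G1} this yields
\begin{equation}\label{e:GL}
G_LW_s\le Ce^{(s-s_*)L}W_{s_*}\qquad\text{for }s>s_* .
\end{equation}
Choose $\kappa'\in(0,\kappa]$ and an integer $p$ with $(p-1)\kappa'<s_*<p\kappa'$. Then $p>\alpha$. On $\{Z>-L\}$ we have $e^{-\kappa Z}W_s\le2e^{(\kappa-\kappa')L}W_{s+\kappa'}$ for $s\ge0$. Kac's inequality \eqref{e:kac} also holds for $G_L$. By induction and \eqref{e:G1},
\[
\EE_xI_L^k\le Ce^{k(\kappa-\kappa')L}W_{k\kappa'}(x)\qquad\text{for }k<p .
\]
One more step, with \eqref{e:GL} in place of \eqref{e:G1}, gives the second bound in \eqref{e:mom}.
\end{proof}

Fix $R$ such that $|Z|<R$ at all regeneration states. Let $\sigma$ be the first time at which $Z\ge-R$, and put $I^\flat=\int_0^\sigma g^\kappa e^{-\kappa Z}dt$. Then $\sigma\le\tau$ and $I^\flat\le I$. Since $m>0$, the exponential functional $\mathcal I=\int_0^\infty e^{-\kappa J_u}du$ is finite. The next lemma is the analogue of \cite[Theorem 3]{BK} for our process.

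\begin{lemma}\label{l:limit}
Along any sequence of initial states $x$ with $z=Z(x)\to-\infty$, both $e^{\kappa z}I^\flat$ and $e^{\kappa z}I$ converge in distribution to $\mathcal I$.
\end{lemma}

\begin{proof}
Let $t_u$ be the time at which $A=u$, and put $J^x_u=Z(t_u)-z$. These processes have bounded drifts, bounded jumps and bounded jump rates, so they are tight in the Skorokhod space. For $f\in C^2(\R)$ with compact support, apply Lemma~\ref{l:forest} to $f(\cdot-z)$. It shows that $f(J^x_u)-\int_0^u\A f(J^x_r)\,dr$ differs from a martingale by $O((1+u)e^{\delta z})$. Every limit thus solves the martingale problem for $\A$, and $J^x$ converges to $J$ \cite[Chapter 4]{EK}. Consequently, for fixed $u$, we have $\PP_x(t_u<\sigma)\to1$ and
\[
e^{\kappa z}\int_0^{t_u}g^\kappa e^{-\kappa Z}dt=\int_0^ue^{-\kappa J^x_r}dr\Longrightarrow\int_0^ue^{-\kappa J_r}dr .
\]
The remaining part of $e^{\kappa z}I$ is at most $e^{-\kappa J^x_u}$ times the variable $e^{\kappa Z(0)}I$ computed for the process restarted at $t_u$. Since $J_u\to\infty$, it suffices to show that $e^{\kappa z}I$ is tight, uniformly over initial states with $z\le0$. Apply \eqref{e:mom} with $L=M-z$, where $M\ge L_0$. It gives
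\[
\PP_x(T_L<\tau)\le Ce^{-s_*M},\qquad\EE_x(e^{\kappa z}I_L)^p\le Ce^{(p\kappa-s_*)M}.
\]
As $I=I_L$ on $\{\tau\le T_L\}$, tightness follows.
\end{proof}

We recall the Kesten--Goldie theorem \cite[Theorem 4.1]{goldie}. Let $B,M$ be positive random variables such that $\ln M$ is nonarithmetic, $\EE M^\alpha=1$, $\EE M^\alpha\ln^+M<\infty$ and $\EE B^\alpha<\infty$. If $\mathcal I$ has the law of $B+M\mathcal I$, with $\mathcal I$ independent of $(B,M)$, then
\begin{equation}\label{e:goldie}
\PP(\mathcal I>y)\sim c_1y^{-\alpha}\quad\text{as }y\to\infty,\qquad\text{with }0<c_1<\infty .
\end{equation}
We apply it to $M=e^{-\kappa J_u}$ and $B=\int_0^ue^{-\kappa J_r}dr$; see also \cite{rivero}. The moment conditions hold because $\psi(s_*)=0$ and the jumps of $J$ are bounded. For $\kappa<1$, the variable $J_u$ is nonarithmetic by assumption. For $\kappa=1$, choose $u$ so that $\bar r_gu$ is incommensurable with some nonzero point of the support of $Q$.

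\begin{lemma}\label{l:tail}
We have $t^\alpha\PP_x(\tau>t)\to c_1v(x)$ for every $x$, and $t^\alpha\PP_\n(\tau>t)\to c_1\int v\,d\n\in(0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{e:clock} and Lemma~\ref{l:green}, $\tau-I$ has all moments. So it is enough to prove the statement for $I$. Fix small $\eta,\varepsilon>0$ and define $L$ by $e^{\kappa L}=\varepsilon t$. By \eqref{e:mom},
\[
\PP_x(I_L>\eta t)\le C\eta^{-p}\varepsilon^{p-\alpha}t^{-\alpha}.
\]
On $\{T_L<\tau\}$ we have $I^\flat\circ\vartheta_{T_L}\le I-I_L\le I\circ\vartheta_{T_L}$. Hence
\begin{align*}
\PP_x(I>t)&\ge\PP_x\big(T_L<\tau,\ I^\flat\circ\vartheta_{T_L}>t\big),\\
\PP_x(I>t)&\le\PP_x\big(T_L<\tau,\ I\circ\vartheta_{T_L}>(1-\eta)t\big)+C\eta^{-p}\varepsilon^{p-\alpha}t^{-\alpha}.
\end{align*}
The variable $y=te^{\kappa Z(T_L)}$ lies in $[e^{-\kappa K}/\varepsilon,1/\varepsilon]$. Condition on the past at $T_L$. By Lemma~\ref{l:limit}, both conditional probabilities lie between $\PP(\mathcal I>(1+\eta)y)-o(1)$ and $\PP(\mathcal I>(1-2\eta)y)+o(1)$, uniformly as $t\to\infty$. If $\varepsilon$ is small enough, \eqref{e:goldie} shows that for large $t$ they equal $c_1y^{-\alpha}(1+O(\eta))$. Since $y^{-\alpha}=t^{-\alpha}e^{-s_*Z(T_L)}$ and $v_L\to v$, we obtain
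\[
\limsup_{t\to\infty}\big|t^\alpha\PP_x(I>t)-c_1v(x)\big|\le C\eta+C\eta^{-p}\varepsilon^{p-\alpha}.
\]
Let $\varepsilon\to0$ and then $\eta\to0$. The bounds used are uniform on compact sets of $x$, so we may also integrate with respect to $\n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
The numbers of fires in consecutive cycles form a stationary one-dependent sequence with finite positive mean. So $N(t)$ is almost surely asymptotic to a constant times the number of regenerations up to $t$. Parts (b) and (c) now follow from Lemma~\ref{l:tail} and the classical limit theorems for sums of independent variables with tails asymptotic to a multiple of $t^{-\alpha}$ \cite{feller}. Their partial sums divided by $n\ln n$ converge in probability to a positive constant if $\alpha=1$. Divided by $n^{1/\alpha}$, they converge in law to a multiple of $S$ if $\alpha<1$.

Let $\alpha>1$. Put $\bar\tau=\EE_\n\tau$ and $\mathfrak r_k=\PP_\n(\xi_k\in\cdot,\ \tau>k)$. Let $\mathsf u_n$ be the probability under $\PP_\n$ of a regeneration at time $n$, with $\mathsf u_0=1$. Then
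\[
\n P^n=\sum_{k=0}^n\mathsf u_{n-k}\mathfrak r_k,\qquad\pi_0=\frac1{\bar\tau}\sum_{k\ge0}\mathfrak r_k .
\]
By Lemma~\ref{l:tail}, $\varepsilon_n=\bar\tau^{-1}\sum_{k>n}\PP_\n(\tau>k)\sim cn^{1-\alpha}$ for some $c>0$. For an aperiodic renewal sequence with such a tail, $\mathsf u_n-1/\bar\tau\sim\varepsilon_n/\bar\tau$; see \cite{rogozin} or \cite[Theorem 1.1]{gouezel}. It follows that, in norm,
\[
\sum_{k=0}^n(\mathsf u_{n-k}-1/\bar\tau)\,\mathfrak r_k=\varepsilon_n\pi_0+o(\varepsilon_n).
\]
Here the terms with $k\le n/2$ are handled by dominated convergence, and the others contribute $O(n^{-\alpha}\sum_{j\le n}(1+j)^{1-\alpha})=o(\varepsilon_n)$. Let $\varpi_n$ be the normalization of $\sum_{k>n}\mathfrak r_k$ to a probability measure. We have shown that
\begin{equation}\label{e:exp}
\n P^n-\pi_0=\varepsilon_n(\pi_0-\varpi_n)+o(\varepsilon_n).
\end{equation}
For compact $\K$, the expected number of visits to $\K$ before $\tau$ is bounded. So $\sum_{k>n}\mathfrak r_k(\K)\le C\PP_\n(\tau>n)=o(\varepsilon_n)$. Thus $\varpi_n(\K)\to0$, and $\|\pi_0-\varpi_n\|\to1$.

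Finally, for any $\xi\in E$,
\[
P^n(\xi,\cdot)-\pi_0=\sum_{j\le n/2}\PP_\xi(\tau=j)\big(\n P^{n-j}-\pi_0\big)+O(n^{-\alpha}).
\]
For fixed $j$ we have $\varepsilon_{n-j}\sim\varepsilon_n$ and $\|\varpi_{n-j}-\varpi_n\|\to0$. By dominated convergence, \eqref{e:exp} holds with $P^n(\xi,\cdot)$ in place of $\n P^n$. This proves (a).
\end{proof}

\section{Discussion}\label{s:disc}

The example in Corollary~\ref{cor} shows how seasons stabilize the savanna. There the mean drift of $Z$ is $g$ times a coefficient which is positive in the dry season and negative in the wet one. Under a closed canopy grass hardly changes during a year, so the two seasons are weighted by their lengths. In open grassland the dry season burns its own fuel, and its weight drops. The drift can thus point inward at both ends. For $\lambda=32$ the savanna is stationary with $\alpha=2$. Yet the dry season alone, or the model with annually averaged coefficients, leads to the extinction of trees, and the wet season alone leads to the extinction of grass.

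The exact vanishing of ignition at $g=0$ is an idealization, but our criterion remains informative when it is relaxed. Add a background rate $\varepsilon\,\nu_\zeta(d\theta)$ to \eqref{e:rate}. The yearly kernel changes by at most $\varepsilon$ in norm. The kernel $P$ is Feller on $[0,1]^2$, and both $E$ and its complement are invariant. Hence any weak limit, as $\varepsilon\to0$, of stationary distributions of the perturbed models is invariant for $P$. In cases (b) and (c) of Theorem~\ref{th:main} it must be carried by $\{wg=0\}$. So even if rare background fires make grass persistent, a mixed vegetation can occupy a nonvanishing fraction of time only when $\Lambda>0$ and $\psi(\kappa)<0$.

We have assumed bounded severities, and we have not determined the growth of $N(t)$ on the critical surfaces $m=0$ and $\Lambda=0$. We have also not treated the model with herbivores of \cite[Section 3]{KT22}. Browsers keep the canopy open and so make the invasion rate of grass positive. With grazers alone the degeneracy remains, and we expect $J$ to be replaced by a Markov additive process.

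\begin{thebibliography}{99}

\bibitem{beckage} B. Beckage, L. J. Gross, and W. J. Platt, \emph{Grass feedbacks on fire stabilize savannas}, Ecol. Model. 222 (2011), 2227--2233.

\bibitem{benaim} M. Bena\"im, \emph{Stochastic persistence}, arXiv:1806.08450.

\bibitem{BLMZ} M. Bena\"im, S. Le Borgne, F. Malrieu, and P.-A. Zitt, \emph{Qualitative properties of certain piecewise deterministic Markov processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. 51 (2015), 1040--1075.

\bibitem{BK} J. Bertoin and I. Kortchemski, \emph{Self-similar scaling limits of Markov chains on the positive integers}, Ann. Appl. Probab. 26 (2016), 2556--2595; arXiv:1412.1068.

\bibitem{davis} M. H. A. Davis, \emph{Markov Models and Optimization}, Chapman \& Hall, 1993.

\bibitem{DKW} D. Denisov, D. Korshunov, and V. Wachtel, \emph{Harmonic functions and stationary distributions for asymptotically homogeneous transition kernels on $Z^+$}, arXiv:1312.2201.

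\bibitem{dodorico} P. D'Odorico, F. Laio, and L. Ridolfi, \emph{A probabilistic analysis of fire-induced tree-grass coexistence in savannas}, Am. Nat. 167 (2006), E79--E87.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{FMS} E. Ferragu, A. Marguet, and C. Smadi, \emph{Competitive Lotka--Volterra systems with random catastrophes: invasion fitnesses and reversal of the competitive hierarchy}, arXiv:2610.29888.

\bibitem{FS} J. F\"oldes and D. Stacy, \emph{Stochastic extinction, an average Lyapunov function approach}, arXiv:2407.19606.

\bibitem{goldie} C. M. Goldie, \emph{Implicit renewal theory and tails of solutions of random equations}, Ann. Appl. Probab. 1 (1991), 126--166.

\bibitem{gouezel} S. Gou\"ezel, \emph{Sharp polynomial estimates for the decay of correlations}, Israel J. Math. 139 (2004), 29--65.

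\bibitem{HN} A. Hening and D. H. Nguyen, \emph{Coexistence and extinction for stochastic Kolmogorov systems}, Ann. Appl. Probab. 28 (2018), 1893--1942.

\bibitem{KT18} P. Klimasara and M. Tyran-Kami\'nska, \emph{A model for random fire induced tree-grass coexistence in savannas}, arXiv:1806.03533.

\bibitem{KT22} P. Klimasara and M. Tyran-Kami\'nska, \emph{A model of seasonal savanna dynamics}, arXiv:2211.05859.

\bibitem{kushner} H. J. Kushner, \emph{Approximation and Weak Convergence Methods for Random Processes}, MIT Press, 1984.

\bibitem{lamperti} J. Lamperti, \emph{Semi-stable Markov processes. I}, Z. Wahrsch. Verw. Gebiete 22 (1972), 205--225.

\bibitem{MT} S. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed., Cambridge University Press, 2009.

\bibitem{NS} D. H. Nguyen and E. Strickler, \emph{A method to deal with the critical case in stochastic population dynamics}, arXiv:2001.00895.

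\bibitem{nummelin} E. Nummelin, \emph{General Irreducible Markov Chains and Non-Negative Operators}, Cambridge University Press, 1984.

\bibitem{rivero} V. Rivero, \emph{Recurrent extensions of self-similar Markov processes and Cram\'er's condition}, Bernoulli 11 (2005), 471--509.

\bibitem{rogozin} B. A. Rogozin, \emph{An estimate of the remainder term in limit theorems of renewal theory}, Theory Probab. Appl. 18 (1973), 662--677.

\bibitem{scholes} R. J. Scholes and S. R. Archer, \emph{Tree-grass interactions in savannas}, Annu. Rev. Ecol. Syst. 28 (1997), 517--544.

\bibitem{schreiber} S. J. Schreiber, \emph{Coexistence and extinction in flow-kick systems: an invasion growth rate approach}, arXiv:2507.02157.

\end{thebibliography}

\end{document}
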